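\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\um}{\underline\mu}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Regularity of weak solutions to the two-dimensional Navier--Stokes equations with density-dependent viscosity of arbitrary contrast and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

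\begin{document}
\maketitle

\begin{abstract}
We prove that Lions' weak solutions of the two-dimensional incompressible Navier--Stokes equations with density-dependent viscosity become regular instantly, with no smallness condition on the oscillation of the viscosity. The density is merely bounded and may vanish, and the initial velocity is in $L^2$. On the torus and in bounded domains, every weak solution satisfies the energy equality and belongs to $C((0,\infty);W^{1,p})$ for $2\le p<p^*$, and its gradient decays exponentially. Here $p^*>2$ is the critical exponent of the stationary Stokes system with the same viscosity bounds, and the estimate is false for $p>p^*$. In the plane we construct solutions with the corresponding scale-invariant bounds. If $p^*>3$, we also bound the acceleration and the pressure.
\end{abstract}

\section{Introduction}
The density $\rho\ge0$, velocity $u$ and pressure $P$ of a mixture of incompressible fluids in a planar region $\Om$ satisfy
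\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)d(u))+\na P=0,\\
\dv u=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}
\end{equation}
where $d(u)=\frac12(\na u+(\na u)^T)$ and $\mu$ is continuous and positive on $[0,\infty)$. We consider three settings:
\begin{description}
\item (i) (Periodic problem) $\Om=\mathbb T^2$ is a square torus;
\item (ii) (Dirichlet problem) $\Om$ is a bounded smooth domain and $u=0$ on $\partial\Om$;
\item (iii) (Cauchy problem) $\Om=\R^2$.
\end{description}

For constant viscosity, global regularity in the presence of vacuum is well understood. See L\"u--Shi--Zhong \cite{LSZ} for strong solutions, Danchin--Mucha \cite{DM19} for merely bounded densities, and Hao--Shao--Wei--Zhang \cite{HSWZ} and Wang \cite{W} for $L^2$ velocities.

For variable viscosity, Lions \cite[Theorem 2.1]{L} constructed global weak solutions with arbitrary finite-energy data, and left their regularity and uniqueness open. Desjardins \cite{D} obtained $u\in L^\infty(0,T;H^1)$ on the torus for $u_0\in H^1$, provided that
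\begin{equation}\label{small}
\inf_{c>0}\|\mu(\rho_0)/c-1\|_{L^\infty}\quad\text{is sufficiently small.}
\end{equation}
Smallness of the variation of the viscosity is also assumed in the well-posedness results \cite{AZ,HW,PZ,GG} and in the recent decay theorem of Fan--L\"u--Wang \cite{FLW}. Liao--Zimmermann \cite{LZ} allow large jumps, but require tangential regularity of the viscosity and a smallness condition on the data. The closest work to ours is that of Peng--Wang \cite{PW}. Under \eqref{small}, for $u_0\in L^2$ and in all three settings, they construct a weak solution with $\na u\in L^\infty(\tau,T;L^p)$ for a range of $p\ge4$ and $\sqrt\rho\,\dot u\in L^\infty(\tau,T;L^2)$, where $\dot u=u_t+u\cdot\na u$. They also obtain decay rates.

The arguments of \cite{D,PW} rest on an $L^4$ bound for the gradient of solutions to the stationary Stokes system. For large contrast only an $L^{2+}$ bound of Meyers type survives, as He--Liao \cite{HL} showed (see also \cite[Section 1.1]{LZ}). The purpose of this paper is to show that this weaker bound suffices, and thereby to remove \eqref{small}.

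We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, $q'=q/(q-1)$, and $\varsigma(t)=\min\{1,t\}$. In cases (i) and (ii), $\HH$ is the space of $H^1$ vector fields that are periodic or vanish on $\partial\Om$, and $\V$ is its divergence-free subspace. The space $L^2_\sigma$ is the $L^2$ closure of $\V$, or of $C^\infty_{0,\sigma}(\R^2)$ in case (iii), and $\mathbb P$ is the orthogonal projection onto it. We assume
\begin{equation}\label{data}
0\le\rho_0\le\bar\rho,\qquad\rho_0\not\equiv0,\qquad u_0\in L^2_\sigma,\qquad 0<\um\le\mu(\rho_0)\le\bar\mu .
\end{equation}
The contrast $K=\bar\mu/\um$ is arbitrary.

\begin{definition}\label{weak}
A pair $(\rho,u)$ is a \emph{weak solution} of \eqref{ns} if, for every $T>0$,
\[
0\le\rho\in L^\infty(\Om\times(0,T)),\qquad\sqrt\rho u\in L^\infty(0,T;L^2),\qquad u\in L^2(0,T;\V),
\]
and the equations and initial conditions hold in distributions, with divergence-free test fields in the momentum equation. In case (iii) the last inclusion is replaced by $u\in L^2(0,T;H^1_{\rm loc})$, $\dv u=0$ and $\na u\in L^2(0,T;L^2)$. No energy inequality is assumed. If $(\rho u)_t+\dv(\rho u\otimes u)=\sqrt\rho F$, with $F$ vanishing where $\rho=0$, we write $F=\sqrt\rho\,\dot u$.
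\end{definition}

\begin{definition}\label{adm}
In cases (i) and (ii), call $p\in[2,\infty)$ \emph{admissible} if there is $C$ such that
\begin{equation}\label{stat}
\|\na\phi\|_p\le C\|\na\phi\|_2^{2/p}\|f\|_2^{1-2/p}
\end{equation}
whenever $\um\le\mu(x)\le\bar\mu$ is measurable, $f\in L^2$, and $\phi\in\V$ solves $-\dv(2\mu\,d(\phi))+\na\pi=f$. Let $p^*=p^*(\Om,K)$ be the supremum of the admissible exponents. In case (iii), let $p^*$ be the exponent of the unit disc.
\end{definition}

The admissible exponents form an interval, and \eqref{stat} is invariant under dilations of $\Om$. Our results are as follows.

\begin{theorem}[Periodic and Dirichlet problems]\label{t1}
Assume \eqref{data} and let $(\rho,u)$ be any weak solution. Then $p^*>2$, and for every $2\le p<p^*$ we have $u\in C((0,\infty);W^{1,p})$. For all $t>0$,
\begin{gather}
\frac12\|\sqrt\rho u(t)\|_2^2+\int_0^t\!\!\int_\Om2\mu(\rho)|d(u)|^2\,dx\,ds=\frac12\|\sqrt{\rho_0}u_0\|_2^2,\label{ee}\\
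\|\na u(t)\|_p\le C\varsigma(t)^{-1+1/p}e^{-\alpha t}\|\sqrt{\rho_0}u_0\|_2 .\label{main}
\end{gather}
If $X$ is the flow of $u$ and $0<\gamma<\frac12-\frac1{p^*}$, then
\begin{equation}\label{hold}
\sqrt{\rho_0}\,u\circ X\in C^{1/2+\gamma}_{\rm loc}((0,\infty);L^2),\qquad(\na u)\circ X\in C^{\gamma}_{\rm loc}((0,\infty);L^2).
\end{equation}
If $p^*>3$, then, with $\int_\Om P\,dx=0$, for a.e.\ $t>0$,
\begin{equation}\label{acc}
\|\sqrt\rho\,\dot u(t)\|_2+\|P(t)\|_p\le C\varsigma(t)^{-1}e^{-\alpha t}\|\sqrt{\rho_0}u_0\|_2 .
\end{equation}
Here $\alpha>0$ depends only on $\bar\rho,\um,\Om$, and $C$ depends also on $p$, $\bar\mu$ and an upper bound for $\|\sqrt{\rho_0}u_0\|_2$.
\end{theorem}

\begin{theorem}[Cauchy problem]\label{t2}
Let $\Om=\R^2$ and assume \eqref{data}. There is a weak solution satisfying the energy inequality and
\[
\|\na u(t)\|_p\le Ct^{-1+1/p}\|\sqrt{\rho_0}u_0\|_2\qquad\text{for a.e. }t>0,\quad2\le p<p^* .
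\]
If $p^*>3$, it also satisfies $\|\sqrt\rho\,\dot u(t)\|_2\le Ct^{-1}\|\sqrt{\rho_0}u_0\|_2$. The constant depends only on $p,\bar\rho,\um,\bar\mu$ and an upper bound for $\|\sqrt{\rho_0}u_0\|_2$.
\end{theorem}

\begin{theorem}[Optimality]\label{t3}
Consider case (i) or (ii).

{\rm(a)} We have $p^*\to\infty$ as $K\to1$, and for $K>1$,
\[
2+\frac{c(\Om)}{\sqrt K}\le p^*\le\frac2{1-\nu_K},\qquad\nu_K=\frac{K+1-\sqrt{K^2-K+1}}{\sqrt K},\qquad c(\Om)>0 .
\]
Thus $p^*-2$ has exact order $K^{-1/2}$ as $K\to\infty$, and $p^*<4$ for $K\ge9$.

{\rm(b)} Suppose $\mu([\rho_-,\rho_+])=[\um,\bar\mu]$ with $\rho_->0$. If $p>p^*$, there is no constant $C$ for which \eqref{main} holds on $0<t\le1$ for all weak solutions with $\rho_-\le\rho_0\le\rho_+$ and $\|u_0\|_2\le1$.
\end{theorem}

\begin{remark}
The smallness hypothesis of \cite{PW} is used there to prove \eqref{stat} for some $p>4$, so it implies $p^*>4$. Their bounds for $\sqrt\rho u_t$ and for the effective fluxes follow from those for $\na u$ and $\sqrt\rho\,\dot u$. Theorems \ref{t1} and \ref{t2} therefore give the regularity and decay stated in \cite[Theorems 1.1--1.3]{PW} under the weaker condition $p^*>3$, and the bounds on the velocity gradient under no condition. In cases (i) and (ii) they cover all weak solutions, and in case (iii) the mass may be infinite. To our knowledge, even $u\in L^\infty(\tau,T;H^1)$ was not known for rough viscosities of large contrast.
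\end{remark}

\begin{remark}
We do not prove uniqueness. When $p^*\le3$ we do not know whether $\sqrt\rho\,\dot u\in L^2$; its substitute is \eqref{hold}. Theorem \ref{t3}(b) concerns the estimate \eqref{main} and does not exhibit a single solution outside $W^{1,p}$. The endpoint $p=p^*$ is left open.
\end{remark}

We now describe the proof. Differentiating the dissipation $D(t)=\int2\mu|d(u)|^2dx$ produces a term cubic in $(\na u,P)$, which has no meaning when $p^*<3$. So we never differentiate $D$. On a short time interval we compare $u$ with the solution of a linear problem whose density and viscosity are frozen in Lagrangian coordinates. The dissipation of the frozen solution does not increase. Hence the average of $D$ increases by at most a factor $1+C\eps^{2\gamma}$ when the interval is halved, where $\eps^2$ is the energy dissipated in the interval. The product of these factors over all dyadic scales converges.

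The difficulty is that the flow of $u$ is not Lipschitz, so it cannot transport test fields. Following Crippa--De Lellis \cite{CD}, we select the trajectories along which the maximal function of $\na u$ is small. The velocity along these trajectories is a Lipschitz function of the label with values in $L^2_t$, and we extend it by Kirszbraun's theorem. This gives a bi-Lipschitz flow that agrees with the true one outside a small set. Any exponent $p>2$ in \eqref{stat} makes the contribution of that set small.

Freezing coefficients and iterating over scales goes back to Campanato \cite{C}, and Lipschitz truncation to Acerbi--Fusco \cite{AF}. The correction of the divergence in Lagrangian coordinates is in the spirit of Danchin--Mucha \cite{DM12}. We use Hardy--BMO duality as in \cite{LSZ,PW}, and inequality \eqref{stat} comes from \cite{D}.

Section \ref{s2} collects the tools. Section \ref{s3} contains the estimates, and Section \ref{s4} proves the theorems.

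\section{Preliminaries}\label{s2}
In Sections \ref{s2} and \ref{s3}, $\Om$ is a torus or a bounded smooth domain. Fields are extended to $\R^2$ periodically or by zero. Constants in the stated inequalities are unchanged when $\Om$ is dilated. Recall that $\|\na\phi\|_2^2=2\|d(\phi)\|_2^2$ on $\V$.

We use the classical Stokes estimates \cite[Chapter IV]{G}, with zero boundary values or with periodic zero-mean solutions. If $-\Delta z+\na\pi=\dv F$ and $\dv z=f$, where $\int f=0$, then $\|\na z\|_q\le C(\|F\|_q+\|f\|_q)$ for $1<q<\infty$. If $-\Delta z+\na\pi=g$ and $\dv z=0$, then $\|\na^2z\|_2+\|\na\pi\|_2\le C\|g\|_2$. Let $\B f$ be the solution of the first problem with $F=0$. For vector fields $\varphi,\phi$, put
\[
[\varphi,\phi]=\operatorname{cof}\na\varphi:\na\phi=\dv\big((\operatorname{cof}\na\varphi)^T\phi\big).
\]
This is a sum of two Jacobians.

\begin{lemma}\label{lB}
If $\varphi,\phi\in\HH$ and $\varphi\in W^{1,q}$ for some $q>2$, then
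\[
\|\B[\varphi,\phi]\|_2\le C\min\{\|\na\varphi\|_2\|\na\phi\|_2,\ \|\na\varphi\|_\infty\|\phi\|_2\}.
\]
\end{lemma}
\begin{proof}
Let $g$ be smooth, with zero mean in the periodic case, and let $\pi$ be the pressure of the second Stokes problem. Then $\int\B f\cdot g=-\int\pi f$ and $\|\na\pi\|_2\le C\|g\|_2$. Take $f=[\varphi,\phi]$. Integration by parts gives the second bound. The first follows from the div--curl inequality of \cite{CLMS},
\[
\Big|\int\pi\,\na^\perp f_1\cdot\na f_2\Big|\le C\|\na\pi\|_2\|\na f_1\|_2\|\na f_2\|_2 .
\]
In a bounded domain one first extends $\pi$ to $\R^2$, as in \cite{PW}.
\end{proof}

Next we recall the theory of DiPerna--Lions \cite{DL}. A field $b\in L^2(I;\V)$ has a flow $X_\tau$, which can be normalized by $X_{t_*}=\id$ at any $t_*\in I$. The maps $X_\tau$ preserve measure and are essentially invertible. For a.e.\ $x$, the curve $X_\tau(x)$ is an absolutely continuous integral curve of $b$. Bounded solutions of the transport equation are unique and are constant along $X$. Write $\dot W=\partial_\tau W+b\cdot\na W$. By mollification in $x$,
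\begin{equation}\label{chain}
\partial_\tau(W\circ X)=\dot W\circ X\qquad\text{if }W\in L^\infty(I;H^1),\ \partial_\tau W\in L^1(I;L^1).
\end{equation}

Let $g(\tau,\cdot)$ be the Hardy--Littlewood maximal function of $|\na b(\tau,\cdot)|$, so that $\|g\|_q\le C\|\na b\|_q$ for $q>1$. Outside a null set (see \cite{CD}),
\begin{equation}\label{lus}
|b(x)-b(x')|\le C|x-x'|(g(x)+g(x')),\qquad|b(x)|\le C\dist(x,\partial\Om)\,g(x).
\end{equation}
The second inequality concerns case (ii). It follows from Poincar\'e's inequality on $B(x,2\dist(x,\partial\Om))$, since $b$ vanishes on a fixed fraction of that ball.

The next lemma is the argument of Meyers \cite{M}, written with the reflection used by Eyre--Milton \cite{EM}.

\begin{lemma}\label{lM}
We have $p^*\ge2+c(\Om)K^{-1/2}$, and $p^*\to\infty$ as $K\to1$.
\end{lemma}
\begin{proof}
Let $Q$ be the orthogonal projection of trace-free symmetric $L^2$ tensors onto $d(\V)$, and let $R=2Q-I$. Then $R$ is an isometry of $L^2$, and it is bounded on $L^p$ by the Stokes estimates.

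Let $\phi,f$ be as in Definition \ref{adm}, and put $F=Q(\mu d(\phi))$. Then $F=d(\phi_1)$, where $-\Delta\phi_1+\na\pi_1=f$. Hence $\|F\|_2\le C\|\na\phi\|_2$ and $\|\na F\|_2\le C\|f\|_2$. By the Gagliardo--Nirenberg inequality, $\|F\|_p$ is bounded by the right side of \eqref{stat}.

With $\mu_0=\sqrt{\um\bar\mu}$, the tensor $e=(\mu_0+\mu)d(\phi)$ satisfies
\begin{equation}\label{refl}
e=R\Big(\frac{\mu_0-\mu}{\mu_0+\mu}\,e\Big)+2F,\qquad\Big|\frac{\mu_0-\mu}{\mu_0+\mu}\Big|\le k=\frac{\sqrt K-1}{\sqrt K+1}.
\end{equation}
A Neumann series and Korn's inequality show that $p$ is admissible whenever $k\|R\|_{L^p\to L^p}<1$. This proves the second claim. The first follows from $k\le\exp(-K^{-1/2})$ and the Riesz--Thorin bound $\|R\|_{L^p\to L^p}\le C^{p-2}$ for $2\le p\le4$.
\end{proof}

Finally we describe the frozen problem. For fixed functions $0\le\rho\le\bar\rho$, $\rho\not\equiv0$, and $\um\le\mu\le\bar\mu$, put
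\[
m(\phi,\psi)=\int_\Om\rho\,\phi\cdot\psi\,dx,\qquad a(\phi,\psi)=\int_\Om2\mu\,d(\phi):d(\psi)\,dx,
\]
with seminorms $\|\cdot\|_m$ and $\|\cdot\|_a$. On the Hilbert space $(\V,a+m)$, the form $m$ defines a compact self-adjoint operator with kernel $\N=\{\phi\in\V:\rho\phi=0\}$. So there are $m$-orthonormal fields $e_j\in\V$ and numbers $\lambda_j\ge0$ with $a(e_j,\cdot)=\lambda_jm(e_j,\cdot)$ on $\V$, such that every $\phi\in\V$ has the expansion
\[
\phi=\phi^{\N}+\sum c_je_j,\qquad\phi^\N\in\N,\quad c_j=m(\phi,e_j),\quad\|\phi\|_a^2=\|\phi^\N\|_a^2+\sum\lambda_jc_j^2 .
\]
Set $Ae_j=\lambda_je_j$ and $S(\sigma)\phi=\sum e^{-\lambda_j\sigma}c_je_j$. For $\phi\in L^2$ and $\lambda=1,2,4,\dots$, set $\Pi_\lambda\phi=\sum_{\lambda\le\lambda_j<2\lambda}m(\phi,e_j)e_j$.

\begin{lemma}\label{lS}
Let $2<p<p^*$ and $\gamma=\frac12-\frac1p$. If $\phi^\N=0$, then
\begin{equation}\label{bern}
\|\na\phi\|_p\le C\|\phi\|_a^{2/p}\|A\phi\|_m^{1-2/p}.
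\end{equation}
For any $\phi\in\V$, the function $w(\sigma)=S(\sigma)\phi$ solves $m(w',\cdot)+a(w,\cdot)=0$ on $\V$ for $\sigma>0$. It satisfies $\|w\|_a^2\le\|\phi\|_a^2-\|\phi^\N\|_a^2$ and
\begin{equation}\label{semi}
\sigma^\gamma\|\na w\|_p+\sigma\|\na w'\|_2+\sigma^{-1/2}\|w-\phi\|_m+\Big(\int_0^\infty\|w'\|_m^2\Big)^{1/2}\le C\|\phi\|_a .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{stat} with $f=\rho A\phi$ to finite sums, and pass to the limit, to get \eqref{bern}. The rest follows from \eqref{bern} and the expansion.
\end{proof}

\section{A priori estimates}\label{s3}
Fix $p\in(2,p^*)$ and put $\gamma=\frac12-\frac1p$. Constants depend on $p,\bar\rho,\um,\bar\mu$ and on the shape of $\Om$.

\subsection{Transport of divergence-free fields}
Let $I$ be a compact interval of length $h$. Let $b\in L^2(I;\V)$, with flow $X$ normalized at $t_*\in I$. Assume
\begin{equation}\label{hyp}
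h\le|\Om|,\qquad\int_I\|\na b\|_2^2\,d\tau\le\eps^2,\qquad0<\eps\le\eps_*,
\end{equation}
where $\eps_*<1$ is a small constant. Put
\[
\ell=\eps h^{1/2},\qquad\Gamma(x)=\Big(h\int_Ig(\tau,X_\tau(x))^2d\tau\Big)^{1/2},\qquad\eta=\|\min\{\Gamma,1\}\|_{1/\gamma}.
\]
Since $X$ preserves measure,
\begin{equation}\label{eta}
\|\Gamma\|_2\le C\ell,\qquad\eta\le\|\Gamma\|_q^{q\gamma}\quad(2\le q\le1/\gamma),\qquad\eta\le C\ell^{2\gamma}.
\end{equation}

\begin{lemma}\label{lT}
There are isomorphisms $\T_\tau$ of $\V$, $\tau\in I$, with $\T_{t_*}$ the identity, such that
\begin{align}
C^{-1}\|\na\phi\|_q\le\|\na\T_\tau\phi\|_q&\le C\|\na\phi\|_q,&&q=2,p,\label{T1}\\
\|(\T_\tau\phi)\circ X_\tau-\phi\|_2&\le C\ell\|\na\phi\|_2,\label{T2}\\
\|(\na\T_\tau\phi)\circ X_\tau-\na\phi\|_{q_1}&\le C\eta\|\na\phi\|_{q_2},&&(q_1,q_2)=(2,p),\ (p',2).\label{T3}
\end{align}
There is also $\beta(\tau)\ge0$, with $\|\beta\|_{L^2(I)}\le C\eps$, for which the following holds. If $w\in C^1(I;\V)\cap L^\infty(I;W^{1,p})$, then $W=\T_\tau w\in H^1(I;L^2)$ and
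\begin{equation}\label{T4}
\|\dot W-\T_\tau w'\|_2\le C\beta\,(\|\na w\|_2+\eta\|\na w\|_p).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. A bi-Lipschitz flow.} Let $\delta\in(0,1)$ be a small constant, fixed below. Let $G=\{x\in\Om:\Gamma(x)\le\delta\}$, with a null set removed, and $G^c=\Om\setminus G$. Then
\[
|G^c|\le C\ell^2,\qquad|G^c|^\gamma\le C\eta .
\]
Since $\int_Ig\circ X\,d\tau\le\Gamma$, \eqref{lus} and Gronwall's inequality give $|X_\tau(x)-X_\tau(x')|\le C|x-x'|$ on $G$. Define $V(\tau,x)=b(\tau,X_\tau(x))$ for $x\in G$. Using \eqref{lus} again,
\begin{equation}\label{Vlip}
\|V(\cdot,x)-V(\cdot,x')\|_{L^2(I)}\le Ch^{-1/2}(\Gamma(x)+\Gamma(x'))|x-x'|,\qquad x,x'\in G .
\end{equation}
In case (ii) the same argument gives $\|V(\cdot,x)\|_{L^2(I)}\le Ch^{-1/2}\Gamma(x)\dist(x,\partial\Om)$ on $G$, and we put $V=0$ outside $\Om$.

Kirszbraun's theorem extends a Lipschitz map from a subset of a Hilbert space into a Hilbert space, with the same constant. So $V$ extends to a map $\R^2\to L^2(I;\R^2)$ with Lipschitz constant $C_1h^{-1/2}\delta$, where $C_1$ is independent of $\delta$. In case (i) we apply the theorem to the torus embedded in $\R^4$, so that the extension is periodic. Apply \eqref{Vlip} at density points of the sets $G\cap\{\Gamma\le c\}$, $c$ rational. This gives
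\[
\|\na V(\cdot,x)\|_{L^2(I)}\le Ch^{-1/2}\min\{\Gamma(x),\delta\}\qquad\text{for a.e. }x\in\Om .
\]
Hence $V\in L^2(I;\HH)$, and $\beta=\|\na b\|_2+\|\na V\|_2$ satisfies $\|\beta\|_{L^2(I)}\le C\eps$. Define
\[
Y_\tau(x)=x+\int_{t_*}^\tau V(s,x)\,ds,\qquad\text{so that}\quad|\na Y_\tau-I|\le C\min\{\Gamma,\delta\}.
\]
For small $\delta$, $Y_\tau$ is a uniformly bi-Lipschitz map of $\Om$ onto itself, and $Y_\tau=X_\tau$ on $G$. Also $\|\na Y_\tau-I\|_{1/\gamma}\le C\eta$.

Let $v=V\circ Y_\tau^{-1}$. The field $b-v\in\HH$ vanishes outside $Y_\tau(G^c)$. This set has measure at most $C|G^c|\le|\Om|/2$ if $\eps_*$ is small. The Sobolev and H\"older inequalities give
\begin{equation}\label{bv}
\|b-v\|_q\le C|G^c|^{1/q}\beta,\qquad2\le q<\infty .
\end{equation}
We use the chain rule
\begin{equation}\label{chY}
\partial_\tau(f\circ Y^{-1})=(\partial_\tau f)\circ Y^{-1}-v\cdot\na(f\circ Y^{-1}),
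\end{equation}
which follows by mollifying $f$ and $V$.

Put $Z_\tau=Y_\tau^{-1}\circ X_\tau$. Then $Z_\tau=\id$ on $G$, and $\|f\circ Z_\tau\|_q\le C\|f\|_q$. Apply \eqref{chain} to $Y_\tau^{-1}-\id$, and use \eqref{bv} and \eqref{chY}. This gives $\|Z_\tau-\id\|_2\le C|G^c|^{1/2}\ell$. For $f\in\HH$, let $f_r$ be its mollification at scale $r$. Then $\|f-f_r\|_2\le Cr\|\na f\|_2$ and $\|\na f_r\|_\infty\le Cr^{-1}\|\na f\|_2$. Choosing $r^2=|G^c|^{1/2}\ell$, we get
\begin{equation}\label{fZ}
\|f\circ Z_\tau-f\|_2\le C|G^c|^{1/4}\ell^{1/2}\|\na f\|_2\le C\ell\|\na f\|_2 .
\end{equation}

\emph{Step 2. Correction of the divergence.} For $f\in\HH$,
\[
\det\na Y_\tau\;\big(\dv(f\circ Y_\tau^{-1})\big)\circ Y_\tau=\dv f+[Y_\tau-\id,f].
\]
By Lemma \ref{lB} and the Stokes estimates, we can fix $\delta$ so that $f\mapsto\B[Y_\tau-\id,f]$ halves each of $\|f\|_2$, $\|\na f\|_2$ and $\|\na f\|_p$. So the equation
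\begin{equation}\label{L}
L_\tau\phi+\B[Y_\tau-\id,L_\tau\phi]=\phi
\end{equation}
defines an isomorphism $L_\tau$ of $\HH$ that changes each of these quantities by at most a factor $2$. Set
\[
\T_\tau\phi=(L_\tau\phi)\circ Y_\tau^{-1}.
\]
Taking the divergence of \eqref{L} shows that $\T_\tau\phi\in\V$ if and only if $\phi\in\V$. Estimate \eqref{T1} follows.

We have $L_{\tau'}\phi-L_\tau\phi=-L_{\tau'}\B[Y_{\tau'}-Y_\tau,L_\tau\phi]$. Hence Lemma \ref{lB} gives
\begin{equation}\label{Lt}
\|L_{\tau'}\phi-L_\tau\phi\|_2\le C\Big|\int_\tau^{\tau'}\beta\Big|\,\|\na\phi\|_2\le C\ell\|\na\phi\|_2 .
\end{equation}

\emph{Step 3. The estimates.} Since $(\T_\tau\phi)\circ X_\tau=(L_\tau\phi)\circ Z_\tau$, \eqref{T2} follows from \eqref{fZ} and \eqref{Lt}.

In \eqref{T3} we have $1/q_1=1/q_2+\gamma$. On $G^c$, use H\"older's inequality and $|G^c|^\gamma\le C\eta$. On $G$ we have $(\na\T_\tau\phi)\circ X_\tau=\na L_\tau\phi\,(\na Y_\tau)^{-1}$. Moreover, by \eqref{L},
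\[
\|\na(L_\tau\phi-\phi)\|_{q_1}\le C\|\na Y_\tau-I\|_{1/\gamma}\|\na\phi\|_{q_2}.
\]
This proves \eqref{T3}.

Finally, \eqref{Lt} shows that $L_\tau w\in H^1(I;L^2)$ and $\|\partial_\tau(L_\tau w)-L_\tau w'\|_2\le C\beta\|\na w\|_2$. By \eqref{chY},
\[
\dot W-\T_\tau w'=\big(\partial_\tau(L_\tau w)-L_\tau w'\big)\circ Y_\tau^{-1}+(b-v)\cdot\na W .
\]
Now \eqref{bv} with $q=1/\gamma$ gives \eqref{T4}. Since $b\cdot\na W\in L^2(I;L^2)$, we also get $W\in H^1(I;L^2)$.
\end{proof}

\subsection{Comparison with the frozen problem}
Let $b\in L^2(0,T;\V)$. Let $\rho$ and $\mu$ be transported by $b$ and obey the bounds above, and denote their forms at time $t$ by $m_t$ and $a_t$. We consider the linear problem
\begin{equation}\label{lin}
\frac d{dt}m_t(y,\psi)=m_t(y,b\cdot\na\psi)-a_t(y,\psi)\qquad\text{for all }\psi\in\V,
\end{equation}
in the class $y\in L^2(0,T;\V)$, $\sqrt\rho y\in L^\infty(0,T;L^2)$. A weak solution of \eqref{ns} solves \eqref{lin} with $b=y=u$.

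The function $\mathbb P(\rho y)$ has a weakly continuous representative in $L^2$. By mollification in time, \eqref{lin} can be tested with any $W\in L^\infty(I;\V)\cap H^1(I;L^2)$.

Put $D(t)=a_t(y,y)$. Call $y$ \emph{dissipative} if there is a set $\G$ of full measure such that
\[
\tfrac12\|y(t)\|_{m_t}^2+\int_s^tD\le\tfrac12\|y(s)\|_{m_s}^2\qquad\text{for }s<t\text{ in }\G .
\]
We shrink $\G$ so that each $t\in\G$ is a Lebesgue point of $D$ at which $y(t)\in\V$ and $\mathbb P(\rho y)$ equals its continuous representative.

Let $I=[s,t]$ satisfy \eqref{hyp}, with $s\in\G$, and let $t_*\in\{s,t\}$. Freeze the forms $m=m_{t_*}$ and $a=a_{t_*}$. Changing variables by $X_\tau$ and using both cases of \eqref{T3}, we get
\begin{equation}\label{aa}
|a_\tau(\T_\tau\phi,\T_\tau\psi)-a(\phi,\psi)|\le C\eta\|\na\phi\|_p\|\na\psi\|_2 .
\end{equation}
For $\sigma_0>0$, define
\[
w_0=\T_s^{-1}y(s),\qquad w(\tau)=S(\tau-s+\sigma_0)w_0,\qquad W=\T_\tau w,\qquad\xi=y-W .
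\]

\begin{lemma}\label{lC}
If $y$ is dissipative, then $\mathcal E=\sup_{\tau\in\G\cap I}\|\xi\|_{m_\tau}^2+\int_I\|\na\xi\|_2^2$ satisfies
\begin{equation}\label{gen}
\begin{aligned}
\mathcal E\le{}&C\|w(s)-w_0\|_m^2+C\ell^2D(s)+C\int_I\big(\ell\|w'\|_m+\eta\|\na w\|_p\big)^2\\
&+C\Big(\int_I\big(\ell\|\na w'\|_2+\beta\|\na w\|_2+\beta\eta\|\na w\|_p\big)\Big)^2 .
\end{aligned}
\end{equation}
In particular, if $\sigma_0=\ell^2$, then
\begin{equation}\label{comp}
\mathcal E\le Ch\eps^{4\gamma}D(s).
\end{equation}
\end{lemma}

\begin{proof}
Combine the energy inequality, equation \eqref{lin} tested with $W$, and the identity $\frac d{d\tau}\|W\|_{m_\tau}^2=2m_\tau(\dot W,W)$. For $\tau\in\G\cap I$ we obtain
\[
\tfrac12\|\xi(\tau)\|_{m_\tau}^2+\int_s^\tau\|\xi\|_{a_{\tau'}}^2d\tau'\le\tfrac12\|\xi(s)\|_{m_s}^2-\int_s^\tau\big(m_{\tau'}(\dot W,\xi)+a_{\tau'}(W,\xi)\big)d\tau' .
\]
Write $\xi=\T_\tau z$ with $z\in\V$. Changing variables and using \eqref{T2} twice,
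\[
|m_\tau(\T_\tau w',\xi)-m(w',z)|\le C\ell\big(\|\na w'\|_2\|\xi\|_{m_\tau}+\|w'\|_m\|\na\xi\|_2\big).
\]
Since $m(w',z)+a(w,z)=0$, this estimate, \eqref{T4} and \eqref{aa} yield
\begin{align*}
|m_\tau(\dot W,\xi)+a_\tau(W,\xi)|\le{}&C\big(\ell\|w'\|_m+\eta\|\na w\|_p\big)\|\na\xi\|_2\\
&+C\big(\ell\|\na w'\|_2+\beta\|\na w\|_2+\beta\eta\|\na w\|_p\big)\|\xi\|_{m_\tau}.
\end{align*}
By \eqref{T2}, $\|\xi(s)\|_{m_s}\le\|w(s)-w_0\|_m+C\ell D(s)^{1/2}$. Young's inequality now gives \eqref{gen}.

For $\sigma_0=\ell^2=\eps^2h$, \eqref{semi} and \eqref{eta} give
\begin{equation}\label{wp}
\int_I\eta^2\|\na w\|_p^2\le C\ell^{4\gamma}h^{1-2\gamma}D(s)=Ch\eps^{4\gamma}D(s).
\end{equation}
Also $\int_I\ell\|\na w'\|_2\le C\ell\log(1+\eps^{-2})D(s)^{1/2}$. The remaining terms of \eqref{gen} are at most $C\ell^2D(s)$. Since $2\gamma<1$, \eqref{comp} follows.
\end{proof}

For $t\in\G$ and $h>0$, define
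\[
I_k=(t-2^{-k}h,\,t-2^{-k-1}h),\qquad\Phi_k=\frac1{|I_k|}\int_{I_k}D,\qquad\eps_k^2=\int_{t-2^{-k}h}^t\|\na b\|_2^2 .
\]
Note that $\Phi_k\to D(t)$.

\begin{lemma}\label{lD}
Let $y$ be dissipative. If $I=[s,t]$ is as above, and $J\subset I$ has $|J|\ge h/4$, then
\begin{equation}\label{one}
\frac1{|J|}\int_JD\le(1+C\eps^{2\gamma})D(s)-\|y(s)^\N\|_{a_s}^2 .
\end{equation}
Consequently $y(s)^\N=0$ for all $s\in\G$. If $t\in\G$ and $[t-h,t]$ satisfies \eqref{hyp}, then
\begin{equation}\label{dy}
\Phi_{k+1}\le(1+C\eps_k^{2\gamma})\Phi_k,\qquad k\ge0 .
\end{equation}
Moreover, $D\in L^2_{\rm loc}(0,T)$.
\end{lemma}

\begin{proof}
Take $t_*=s$ and $\sigma_0=\ell^2$. By \eqref{aa}, \eqref{wp} and Lemma \ref{lS},
\[
\int_J\|W\|_{a_\tau}^2\le|J|\big(D(s)-\|y(s)^\N\|_{a_s}^2\big)+Ch\eps^{2\gamma}D(s).
\]
Expanding $y=W+\xi$ and using \eqref{comp} gives \eqref{one}. Let $h\to0$ with $J=I$. Since $s$ is a Lebesgue point of $D$, we get $y(s)^\N=0$.

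For \eqref{dy}, choose $s_k\in I_k\cap\G$ with $D(s_k)\le\Phi_k$, and apply \eqref{one} on $[s_k,t]$ with $J=I_{k+1}$.

For the last claim, fix $\eps\le\eps_*$. Take $h$ so small that \eqref{hyp} holds on every interval of length $h$. Let $M(t)$ be the maximal function of $t\mapsto\|\na b(t)\|_2^2$. Then $\eps_k^2\le\min\{\eps^2,C2^{-k}hM(t)\}$, so
\[
\sum_k\eps_k^{2\gamma}\le C\eps^{2\gamma}\log\big(e+h\eps^{-2}M(t)\big).
\]
Choose $\eps$ small. Then \eqref{dy} gives $D(t)\le C_h(1+M(t))^{1/4}\int_0^TD$ for $t\in\G$, $t>h$. Since $M$ is in weak $L^1$, it follows that $D\in L^2(h,T)$.
\end{proof}

\subsection{The energy equality}
From now on $(\rho,u)$ is a weak solution of \eqref{ns}, $b=u$ and $\mu=\mu(\rho)$.

\begin{lemma}\label{lE}
The solution $u$ is dissipative and satisfies \eqref{ee} for a.e.\ $t$.
\end{lemma}

\begin{proof}
\emph{Step 1. Dissipative solutions of \eqref{lin} exist.} Let $y_0\in L^2_\sigma$. Take Galerkin approximations $y_n$ of \eqref{lin} with the transported density $\rho_n=\rho+1/n$, and with $y_n(0)\to y_0$ in $L^2$. They satisfy the energy equality. Along a subsequence, $y_n\rightharpoonup y$ in $L^2(0,T;\V)$ and $\mathbb P(\rho_ny_n)\to\mathbb P(\rho y)$ in $C([0,T];L^2_w)$. The second convergence is strong in $L^2(0,T;\V')$. Pairing the two gives $\sqrt{\rho_n}y_n\to\sqrt\rho y$ strongly in $L^2(0,T;L^2)$.

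Hence $y$ is a dissipative solution, and the energy inequality also holds from time $0$. With weak continuity, this gives
\begin{equation}\label{init}
\limsup_{\G\ni t\to0}\|y(t)-\psi\|_{m_t}\le\|y_0-\psi\|_{m_0}\qquad(\psi\in\V).
\end{equation}
By Lemma \ref{lD}, $y\in L^4_{\rm loc}((0,T);H^1)$. The same construction applies backward in time, with $-a_t$ replaced by $+a_t$ in \eqref{lin}.

\emph{Step 2. A product rule.} Let $y$ solve \eqref{lin}. Let $\phi\in L^4_{\rm loc}((0,T);H^1)$ solve either \eqref{lin} or its backward version. We claim that, respectively,
\begin{equation}\label{prod}
\frac d{dt}m_t(y,\phi)=-2a_t(y,\phi)\qquad\text{or}\qquad\frac d{dt}m_t(y,\phi)=0 .
\end{equation}
Let $\chi\in C_0^\infty(0,T)$, and let $\omega_r$ be an even mollifier in time. Test the equation for $y$ with $\chi\,(\omega_r*\phi)$, test the equation for $\phi$ with $\omega_r*(\chi y)$, and add. The terms containing $\omega_r'$ combine to
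\[
\iint\omega_r'(t-t')\chi(t)\,(m_t-m_{t'})(y(t),\phi(t'))\,dt\,dt' .
\]
By the continuity equation,
\[
(m_t-m_{t'})(y(t),\phi(t'))=\int_{t'}^t\!\!\int_\Om(\rho b)(\tau)\cdot\na\big(y(t)\cdot\phi(t')\big)\,dx\,d\tau .
\]
The spatial integral is at most $C_\Om\|\rho b(\tau)\|_3\|y(t)\|_{H^1}\|\phi(t')\|_{H^1}$. Also $\rho b\in L^\infty_tL^2\cap L^2_tL^6\subset L^4_tL^3$. Translations are continuous in $L^4_tL^3$, $L^2_tH^1$ and $L^4_tH^1$, and $\int\sigma\omega_r'(\sigma)\,d\sigma=-1$. So the double integral tends to $-\iint\chi\rho b\cdot\na(y\cdot\phi)\,dx\,dt$. This cancels the limit of the two convective terms, and \eqref{prod} follows.

\emph{Step 3. Uniqueness for \eqref{lin}.} Let $y$ be a solution with zero initial datum. Extend $y$ and $b$ by zero to $t\in(-1,0)$, with constant $\rho$ and $\mu$. Given $t_1>0$ and $\psi\in\V$, let $\phi$ be a backward dissipative solution on $(-1,t_1)$ with datum $\psi$ at $t_1$. By \eqref{prod}, $m_t(y,\phi)=0$ for a.e.\ $t$. Let $t\to t_1$ and use \eqref{init}. We find $\mathbb P(\rho y)(t_1)=0$ for every $t_1$. So $\sqrt\rho y=0$, and then \eqref{lin} gives $y=0$.

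Therefore $u$ is the solution of Step 1 with $y_0=u_0$. Now \eqref{prod} with $y=\phi=u$ gives the energy equality between positive times. The energy inequality from time $0$ and weak continuity extend it to the initial time.
\end{proof}

\subsection{The velocity gradient}
Constants may now depend also on an upper bound for $\|\sqrt{\rho_0}u_0\|_2$. Until the end of this section we assume $|\Om|\ge1$, fix $t_0\ge0$, and put
\[
N=\Big(\int_{t_0}^\infty\|\na u\|_2^2\,dt\Big)^{1/2}\le C,\qquad U(t)=u(t)\circ X_t,\qquad H(t)=(\na u(t))\circ X_t .
\]
The norms of time increments of $\sqrt{\rho\circ X}\,U$ and $H$ do not depend on where $X$ is normalized. Below, $\|U(t)-U(s)\|_m$ uses the density at the normalization time.

\begin{lemma}\label{lG}
We have $u\in C([t_0+\frac12,\infty);W^{1,p})$. For $s,t\ge t_0+\frac12$ with $|t-s|\le1$,
\begin{gather}
\|\na u(t)\|_2+\|\na u(t)\|_p\le CN,\label{G1}\\
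\|U(t)-U(s)\|_m\le C|t-s|^{1/2+\gamma}N,\qquad\|H(t)-H(s)\|_2\le C|t-s|^\gamma N.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The $H^1$ bound.} Decrease $\eps_*$ so that the factors in \eqref{one} and \eqref{dy} are at most $3/2$. Let $s<t$ be in $\G$, with $h=t-s\le1$ and $\int_s^t\|\na u\|_2^2\le\eps_*^2$. Then $\Phi_j\le(3/2)^j\Phi_0$ and $h\Phi_0\le C$. Since $b=u$,
\[
\eps_k^2\le C\sum_{j\ge k}2^{-j}h\Phi_j\le C(3/4)^k .
\]
So the product of the factors in \eqref{dy} is bounded. With \eqref{one}, we get $D(t)\le C\Phi_1\le CD(s)$.

Any interval of length at most $1$ with endpoints in $\G$ splits, at times in $\G$, into a bounded number of such intervals. Hence $D(t)\le CD(s)$ for all $s<t\le s+1$ in $\G$. Averaging in $s$ gives
\[
D(t)\le CN^2\qquad\text{for }t\in\G,\ t\ge t_0+\tfrac14 .
\]
It follows that there is a constant $h_1\in(0,\frac14)$ with the following property. Every interval in $[t_0+\frac14,\infty)$ of length $h\le h_1$ satisfies \eqref{hyp} with $\eps=Ch^{1/2}$. Then
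\begin{equation}\label{hh}
\ell\le Ch,\qquad\eta\le Ch^{2\gamma},\qquad\mathcal E\le Ch^{1+2\gamma}N^2\quad(\sigma_0=\ell^2).
\end{equation}

\emph{Step 2. The $W^{1,p}$ bound.} Let $t\in\G$, $t\ge t_0+\frac12$, and freeze at the final time $t_*=t$. Choose $p_1\in(p,p^*)$, and put $\gamma_1=\frac12-\frac1{p_1}$ and $\theta=(\gamma_1-\gamma)/2$. For large $\lambda$, choose $h\in[\frac12\lambda^{\theta-1},\lambda^{\theta-1}]$ with $t-h\in\G$. Since $\T_t$ is the identity, $u(t)=w(t)+\xi(t)$. Using \eqref{hh} with $p_1$ in place of $p$,
\[
\|\Pi_\lambda u(t)\|_m\le C\big(e^{-\lambda h}+h^{1/2+\gamma_1}\big)N\le C\lambda^{-1/2-\gamma-\theta}N .
\]
By \eqref{bern}, $\|\na\Pi_\lambda u(t)\|_p\le C\lambda^{-\theta}N$. The modes with bounded $\lambda_j$ are controlled by $D(t)$, and $u(t)^\N=0$ by Lemma \ref{lD}. Summing over dyadic $\lambda$ gives \eqref{G1} for $t\in\G$. It also gives
\begin{equation}\label{spec}
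u(t)=\sum c_je_j,\qquad\sum\lambda_j^{1+2\gamma}c_j^2\le CN^2 .
\end{equation}

\emph{Step 3. Continuity in time.} Now freeze at the initial time $s\in\G$, $s\ge t_0+\frac12$, of an interval $I$ of length $h\le h_1$. By \eqref{spec} at time $s$,
\[
\|w-u(s)\|_m+h^{1/2}\|\na(w-u(s))\|_2\le Ch^{1/2+\gamma}N\qquad\text{on }I .
\]
Write $u=\T_\tau w+\xi$. By \eqref{T2} and \eqref{hh}, the first estimate in \eqref{G2} holds for times in $\G$. By \eqref{T3}, \eqref{wp} and \eqref{hh},
\[
\frac1h\int_s^{s+h}\|H(\tau)-H(s)\|_2^2\,d\tau\le Ch^{2\gamma}N^2 .
\]
For $s<t$ in $\G$ with $t-s\le h_1/2$, compare both $H(s)$ and $H(t)$ with the average of $H$ over $(t,2t-s)$. This gives the second estimate in \eqref{G2}. Longer intervals are subdivided.

Composition with $X_t^{-1}$ is a strongly continuous family of isometries of $L^2$. So $\na u$ is continuous in $L^2$ after modification on a null set of times. It is continuous in $L^p$ by interpolation with the bound for $p_1$. On the torus, the mean of $u$ is continuous because $\int\rho u\,dx$ is conserved. The estimates now extend to all times.
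\end{proof}

Since $t_0$ is arbitrary and the problem can be rescaled, $u$ and $D$ are continuous for $t>0$. We may therefore take $\G=(0,\infty)$.

\subsection{The acceleration}
\begin{lemma}\label{lA}
If $p^*>3$, then $\|\sqrt\rho\,\dot u(t)\|_2\le CN$ for a.e.\ $t\ge t_0+1$.
\end{lemma}

\begin{proof}
Take $3<p<\min\{p^*,4\}$. Then $\gamma<\frac14$, $p\le1/\gamma$ and $p\gamma>\frac12$. Put $\kappa=\min\{\gamma,p\gamma-\frac12\}$. On intervals in $[t_0+\frac12,\infty)$ of length $h\le h_1$, \eqref{G1} and Minkowski's inequality give $\|\Gamma\|_p\le Ch$. By \eqref{eta},
\begin{equation}\label{imp}
|G^c|\le Ch^p,\qquad\eta\le Ch^{p\gamma}\le Ch^{1/2+\kappa}.
\end{equation}

\emph{Step 1. Expansion of the corrector.} Fix a time $t_*\ge t_0+\frac34$ and translate it to $0$. Let $I=[-h,0]$, $u_*=u(0)$ and $y(\tau)=\T_\tau^{-1}u(\tau)$. Put $\zeta=-\B[u_*,u_*]$, so that $\|\zeta\|_2\le CN$. We claim that
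\begin{equation}\label{exp}
\|U(\tau)-y(\tau)-\tau\zeta\|_2\le Ch^{1+\kappa}N,\qquad\tau\in I .
\end{equation}
Let $\tilde u=u(\tau)\circ Y_\tau=L_\tau y$. By \eqref{L},
\[
U-y=(\tilde u\circ Z_\tau-\tilde u)-\B[Y_\tau-\id,\tilde u].
\]
By \eqref{fZ} and \eqref{imp}, the first term has norm at most $Ch^{p/4+1/2}N\le Ch^{1+\kappa}N$.

On $G$ we have $\na\tilde u=H(\tau)\na Y_\tau$. With H\"older's inequality on $G^c$, this gives $\|\na\tilde u-H(\tau)\|_2\le C\eta N$. So, by \eqref{G2},
\[
\|\na(\tilde u-u_*)\|_2\le Ch^\kappa N .
\]
Also $\na V=\na\tilde u$ a.e.\ on $G$, while $|\na Y_\tau-I|\le C$ on $G^c$. Hence
\[
\|\na(Y_\tau-\id-\tau u_*)\|_2\le C\big(h^{1+\kappa}+|G^c|^{1/2}+h|G^c|^\gamma\big)\le Ch^{1+\kappa}.
\]
Lemma \ref{lB} and bilinearity now give \eqref{exp}.

\emph{Step 2. We show that $\|Au_*\|_m\le CN$.} For large dyadic $\lambda$, put $\Lambda=\lambda^{\kappa/6}$ and $h=\Lambda/\lambda$. Let $\psi_0=\Pi_\lambda\psi_0$ with $\|\psi_0\|_m=1$, and set
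\[
\psi(\tau)=S(-\tau)\psi_0,\qquad W=\T_\tau\psi,\qquad\Psi=W\circ X .
\]
Then $\psi'=A\psi$. Test \eqref{lin} with $W$, use \eqref{chain}, and subtract $u_*$ from $U$. We obtain
\[
-m\big(U(-h)-u_*,\Psi(-h)\big)=\int_I\big(m(U-u_*,\Psi')-a_\tau(u,W)\big)\,d\tau .
\]
By \eqref{T2} and \eqref{G2}, the left side is $O(e^{-\Lambda}N)$. We have
\[
\|\na\psi\|_2\le C\lambda^{1/2},\qquad\|\na\psi\|_p\le C\lambda^{1/2+\gamma},\qquad\|\na\psi'\|_2\le C\lambda^{3/2}.
\]
So \eqref{T2} and \eqref{T4} give $\int_I\|\Psi'-\psi'\|_2\le Ch\lambda^{1/2}\Lambda$. By \eqref{G2}, replacing $\Psi'$ by $\psi'$ costs at most $Ch^{1+\gamma}\Lambda^{3/2}N$.

By \eqref{aa} and \eqref{imp}, replacing $a_\tau(u,W)$ by $a(y,\psi)=m(y,\psi')$ costs at most $Ch^{1+\kappa}\Lambda^{1/2}N$. By \eqref{exp}, replacing $U-y$ by $\tau\zeta$ costs at most $Ch^{1+\kappa}\Lambda N$. Therefore
\[
\Big|\int_Im(\tau\zeta-u_*,\psi')\,d\tau\Big|\le C\big(h^{1+\kappa}\Lambda^{3/2}+e^{-\Lambda}\big)N .
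\]
Now $\int_Im(u_*,\psi')=m(u_*,\psi_0)+O(e^{-\Lambda}N)$ and $\int_I|\tau|\,\|\psi'\|_m\le2/\lambda$. Taking the supremum over $\psi_0$, we find
\[
\lambda\|\Pi_\lambda u_*\|_m\le2\|\Pi_\lambda\zeta\|_m+C\lambda^{-\kappa/2}N .
\]
Square and sum over $\lambda$. Bessel's inequality gives $\|Au_*\|_m\le CN$.

\emph{Step 3. Conclusion.} Apply \eqref{gen} on $[s,s+h]$, with $t_*=s\ge t_0+\frac34$ and $\sigma_0=h$. By Step 2 and \eqref{bern},
\[
\|w'\|_m+\|\na w\|_p+h^{1/2}\|\na w'\|_2+h^{-1}\|w-u(s)\|_m\le CN .
\]
With \eqref{imp}, this gives $\mathcal E\le Ch^2N^2$. By \eqref{T2}, $\|U(s+h)-U(s)\|_m\le ChN$.

Normalize $X$ at time $0$. Then $\sqrt{\rho_0}\,U$ is Lipschitz in $L^2$ on $[t_0+\frac34,\infty)$, with constant $CN$. Changing variables in the weak formulation shows that $\sqrt\rho\,\dot u=\big(\partial_t(\sqrt{\rho_0}\,U)\big)\circ X_t^{-1}$, which proves the lemma.
\end{proof}

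\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{s4}

\noindent{\bf Proof of Theorem \ref{t1}.}
Lemma \ref{lM} gives $p^*>2$, and Lemma \ref{lE} gives \eqref{ee}.

Let $0<h\le|\Om|$. The rescaled velocity $h^{1/2}u(ht,h^{1/2}x)$ is a weak solution on a domain of measure at least $1$, with the same energy. Write $N(t_0)^2=\int_{t_0}^\infty\|\na u\|_2^2$. For $s,t\ge t_0+h$ with $|t-s|\le h$, Lemmas \ref{lG} and \ref{lA} become
\begin{equation}\label{sc}
\begin{aligned}
h^{1-1/p}\|\na u(t)\|_p&\le CN(t_0),\\
\|\sqrt{\rho_0}(U(t)-U(s))\|_2&\le C(|t-s|/h)^{1/2+\gamma}N(t_0),\\
h^{1/2}\|H(t)-H(s)\|_2&\le C(|t-s|/h)^{\gamma}N(t_0),\\
h\|\sqrt\rho\,\dot u(t)\|_2&\le CN(t_0)\qquad\text{for a.e. }t,\text{ if }p^*>3 .
\end{aligned}
\end{equation}
The first line also holds for $p=2$. The constants are invariant under dilations of $\Om$. This proves \eqref{hold} and the continuity of $u$.

Let $\bar u=\int\rho_0u_0/\int\rho_0$ in case (i), and $\bar u=0$ in case (ii). By Poincar\'e's inequality, $\|\sqrt\rho(u-\bar u)\|_2^2\le C_\Om\bar\rho\|\na u\|_2^2$. The energy equality and, in case (i), conservation of momentum give
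\[
\frac d{dt}\|\sqrt\rho(u-\bar u)\|_2^2=-2D\le-2\alpha\|\sqrt\rho(u-\bar u)\|_2^2,\qquad\alpha=\frac{\um}{C_\Om\bar\rho}.
\]
Hence $N(t_0)\le Ce^{-\alpha t_0}\|\sqrt{\rho_0}u_0\|_2$. Take $h=\min\{t,|\Om|\}$ and $t_0=t-h$ in \eqref{sc}. This gives \eqref{main} and the bound for $\sqrt\rho\,\dot u$ in \eqref{acc}.

Finally, $\na P=\dv(2\mu d(u))-\rho\dot u$. Testing with $\B f$, for $f\in L^{p'}$ of zero mean, gives $\|P\|_p\le C(\|\na u\|_p+\|\rho\dot u\|_2)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}
Let $B_n$ be the disc of radius $n$. Choose $u_0^n\in C^\infty_{0,\sigma}(B_n)$ converging to $u_0$ in $L^2$. By \cite[Theorem 2.1]{L}, there is a weak solution $(\rho^n,u^n)$ in $B_n$ with data $(\rho_0,u_0^n)$. Extend it by zero. The energy equality and \eqref{sc} hold uniformly in $n$. Taking $t_0=0$ and $h=t\le|B_n|$ gives the asserted bounds for $u^n$.

Let $\chi_R$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. The continuity equation gives
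\[
\Big|\frac d{dt}\|\sqrt{\rho^n}\chi_R\|_2\Big|\le CR^{-1}\|\sqrt{\rho^n}u^n\|_2 .
\]
So, for fixed $T$ and large $R$, the mass in $B_{2R}$ is bounded below on $[0,T]$. By Poincar\'e's inequality, $u^n$ is bounded in $L^2(0,T;H^1_{\rm loc})$. Pass to a subsequence converging weakly to $u$.

Both $\rho^n$ and $(\rho^n)^2$ are compact in $C([0,T];H^{-1}_{\rm loc})$. Their limits therefore solve the transport equation with velocity $u$ and data $\rho_0$ and $\rho_0^2$. Since $u$ is the sum of a Lipschitz field and an $L^2$ field, $u/(1+|x|)\in L^1(0,T;L^1+L^\infty)$. Uniqueness and renormalization \cite{DL} show that the second limit is the square of the first. Hence $\rho^n\to\rho$ and $\mu(\rho^n)\to\mu(\rho)$ strongly in $L^q_{\rm loc}$ for all $q<\infty$.

For any $\psi\in C_0^\infty(\R^2)^2$, changing variables by the flow gives
\[
\Big|\int\big(\rho^nu^n(t)-\rho^nu^n(s)\big)\cdot\psi\Big|\le C\|\psi\|_2\|\sqrt{\rho_0}(U^n(t)-U^n(s))\|_2+C\|\na\psi\|_\infty|t-s| .
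\]
By \eqref{sc}, $\rho^nu^n\to\rho u$ in $C([\tau,T];H^{-1}_{\rm loc})$ for every $\tau>0$. So $\rho^nu^n\otimes u^n\to\rho u\otimes u$ in distributions for $t>0$. This tensor is bounded in $L^\infty_tL^1$, so the interval $(0,\tau)$ contributes only $O(\tau)$ to the weak formulation. Thus $(\rho,u)$ is a weak solution.

The energy inequality and the bounds follow by lower semicontinuity. For the acceleration, we use also the strong convergence of $\sqrt{\rho^n}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.}
(a) By Lemma \ref{lM}, only the upper bound remains. A sharper singular example, obtained by convex integration, is given in \cite{HL}. We use an elementary one that fits Definition \ref{adm} directly.

After a dilation and a translation, $B_3\subset\Om$. Use polar coordinates $(e^s,\vartheta)$. Let $\mu=\mu(s)$ alternate between $\um$ and $\bar\mu$ on intervals of length $\delta$ for $s<0$, and be constant for $s\ge0$. For $\phi=\na^\perp(e^sF(s)\sin2\vartheta)$,
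\[
\int2\mu|d(\phi)|^2dx=\pi\int\mu\,\big(16F'^2+(F''+3F)^2\big)\,ds .
\]
Different angular modes are orthogonal. So $\phi$ solves the homogeneous Stokes system away from the origin if $F=F_1$ solves the Euler--Lagrange system
\[
F_1'=F_2,\qquad F_2'=-3F_1+F_3/\mu,\qquad F_3'=F_4+16\mu F_2,\qquad F_4'=-3F_3 .
\]
The monodromy matrix over one period is $I+2\delta\bar M+O(\delta^2)$, where $\bar M$ is the averaged coefficient matrix. The eigenvalues of $\bar M$ solve
\[
(\nu^2+3)^2=16\langle\mu\rangle\langle\mu^{-1}\rangle\nu^2=4K^{-1}(K+1)^2\nu^2 .
\]
They are real and simple, and $\nu_K\in(0,1)$ is one of them. So for small $\delta$ there is a solution which, for $s<0$, is $e^{\nu s}$ times a nonzero periodic function, with $\nu\to\nu_K$ as $\delta\to0$.

Near the origin, $\phi\in H^1$, but $\na\phi\notin L^p$ for $p\ge2/(1-\nu)$. The equation holds across the origin, because the $\sin2\vartheta$ mode of a smooth stream function is $O(|x|^2)$ and can be cut off there. Finally, cut off the stream function and the pressure in $2<|x|<3$, where both are smooth. This gives a solution in $\V$ with smooth $f$ for which \eqref{stat} fails. Letting $\delta\to0$ proves the bound.

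(b) Suppose that \eqref{main} holds as described, for some $p>2$. We show that $p$ is admissible. Any measurable function with values in $[\um,\bar\mu]$ equals $\mu(\rho_*)$ for a measurable $\rho_*$ with values in $[\rho_-,\rho_+]$. Let $m,a,S$ be the associated frozen objects. Here $\N=\{0\}$.

For $\phi\in\V$, take weak solutions $(\rho^n,u^n)$ with data $(\rho_*,\phi/n)$. The energy equality gives $u^n\to0$ in $L^2(0,1;H^1)$. So the flows converge to the identity, and $\rho^n\to\rho_*$ strongly. The fields $nu^n$ converge weakly to a solution of the frozen problem, which is $S(t)\phi$. Hence
\[
\|\na S(t)\phi\|_p\le Ct^{-1+1/p}\|\phi\|_m
\]
for $0<t\le1$. This extends to all $t>0$, because Poincar\'e's inequality bounds the positive eigenvalues from below, uniformly in $\rho_*$.

Now let $\phi,f$ be as in Definition \ref{adm}. Then $\|A\phi\|_m\le\rho_-^{-1/2}\|f\|_2$ and $\na\phi=\int_0^\infty\na S(t/2)AS(t/2)\phi\,dt$. Therefore
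\[
\|\na\phi\|_p\le C\int_0^\infty t^{-1+1/p}\min\{\|f\|_2,\ t^{-1/2}\|\na\phi\|_2\}\,dt\le C\|\na\phi\|_2^{2/p}\|f\|_2^{1-2/p}.
\]
So $p$ is admissible, and $p\le p^*$. \hfill$\Box$

\begin{remark}
On the torus the condition $p^*>3$ can be made explicit. Identify a trace-free symmetric tensor $e$ with $e_{11}+ie_{12}$. On zero-mean tensors, the reflection in \eqref{refl} is $Re=-\overline{\mathcal S^2e}$, where $\mathcal S$ is the Beurling--Ahlfors transform. The mean contributes only a term controlled by $\|\na\phi\|_2$. The recent preprint \cite{Ag} proves that $\|\mathcal S\|_{L^p\to L^p}=p-1$ for $p\ge2$. By transference to the torus, this gives $p^*\ge1+k^{-1/2}$, with $k$ as in \eqref{refl}. So \eqref{acc} holds on $\mathbb T^2$ whenever $K<25/9$. The theorems above do not depend on \cite{Ag}.
\end{remark}

\end{document}
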